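\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand\Z{\mathbb{Z}}
\newcommand\Hom{\operatorname{Hom}}
\newenvironment{pf}{\noindent\textbf{Proof:}}{\hfill$\square$\medskip}

\newtheorem{Thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}

\title{Simple connectedness of derived tame algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a connected triangular algebra over an algebraically closed field.
We prove that if $A$ is derived tame, then $A$ is simply connected exactly when
$HH^1(A)=0$. This answers a question of A.~Skowro\'nski for all such algebras.
If moreover the Euler form of $A$ has rank at least $5$, we prove that $A$ has a
universal Galois covering, whose group is free of a rank depending only on the
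derived category of $A$.
\end{abstract}

\section*{Introduction}

Let $A$ be a basic connected finite dimensional algebra over an algebraically
closed field $k$. It is \emph{triangular} if its quiver has no oriented cycle. A
triangular algebra is \emph{simply connected} (\cite{as}) if it has no connected
Galois covering with non-trivial group. This is a condition on all the
presentations of $A$, whereas the first Hochschild cohomology group $HH^1(A)$ can
be computed from any one of them. A.~Skowro\'nski asked in \cite{sk} whether, for
tame triangular algebras, simple connectedness is equivalent to $HH^1(A)=0$.

The equivalence is known for representation-finite algebras (\cite{bl}), tame
tilted and tame quasitilted algebras (\cite{amp,act}) and special biserial
algebras (\cite{abl}). P.~Le~Meur proved it for quasitilted algebras
(\cite{lm1}) and for algebras derived equivalent to a hereditary algebra
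(\cite{lm2}). In the latter case he also constructed a universal Galois covering
and showed that its group is free. His method is to transport coverings along a
derived equivalence to a path algebra or to a squid algebra.

Since $HH^1$ is a derived invariant (\cite{ke}), it is natural to consider
Skowro\'nski's question for the algebras whose whole derived category is tame. A
triangular algebra is \emph{derived tame} if its repetitive category is tame
(\cite{dlp}). This agrees with the definition by families of complexes, and it is
invariant under derived equivalence (\cite{gk}). The class contains the piecewise
hereditary algebras of Dynkin, Euclidean and tubular type, the triangular gentle
and skew-gentle algebras, and the triangular ones among the further examples of
\cite{bd}. Its members can have any global dimension and need not be of
polynomial growth. Our main result is the following.

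\begin{Thm}\label{thm1}
Let $A$ be a connected triangular algebra. If $A$ is derived tame, then the
following are equivalent:
\begin{enumerate}
\item[(a)] $A$ is simply connected;
\item[(b)] $HH^1(A)=0$;
\item[(c)] $A$ has no connected Galois covering with group $\Z$.
\end{enumerate}
\end{Thm}

In particular, simple connectedness is preserved by derived equivalences between
derived tame triangular algebras. For most of these algebras we can describe all
the Galois coverings. Call a connected Galois covering of $A$ \emph{universal} if
every connected Galois covering is a quotient of it, up to an automorphism of $A$
fixing the vertices.

\begin{Thm}\label{thm2}
Let $A$ be as in Theorem~\ref{thm1}, and assume that its symmetrised Euler form
has rank at least $5$. Then $A$ has a universal Galois covering. Its group is
free, and two such algebras which are derived equivalent have groups of the same
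rank.
\end{Thm}

The bound $5$ cannot be dropped (Remark~\ref{sharp}). We do not treat tame
algebras which are not derived tame, so Theorem~\ref{thm1} is not an answer to
Skowro\'nski's question in full. It does not contain the results of
\cite{lm1,lm2} either, since these cover wild algebras.

The proof uses no model for the derived category. Derived tameness passes to full
subcategories and to their coverings, and it makes the Euler form non-negative.
Applied to coverings of subcategories with at most six objects, this determines
which products of morphisms vanish. The indecomposable projectives are roots in a
root lattice, and in types $\mathbb A$ and $\mathbb D$ we arrange them into a
ribbon graph, from which coverings and derivations can be read off.

The use of non-negative Euler forms and of their Dynkin types for derived tame
algebras goes back to \cite{dlp,bp,br}. Coverings are a standard test for derived
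wildness; see \cite{fx} for the monomial case. The passage from roots to graphs is
that of \cite{cgss}, and \cite{jm} uses it for gentle algebras. Our ribbon graph
extends the Brauer graph of a gentle algebra (\cite{sc}), and its filled faces are
modelled on the relations of weighted surface algebras (\cite{es}).

Section~1 sets up the notation. Section~2 draws the local consequences of derived
tameness and Section~3 expresses them in terms of roots. Section~4 constructs the
ribbon graph, and Section~5 deals with the algebras to which this construction is
not applied. The two theorems are proved in Section~6.

\section{Notations}

Algebras are regarded as $k$-categories, morphisms are composed from left to
right, and subcategories are full. A \emph{triangular category} is a locally
bounded category $C$ with $C(i,i)=k$, whose objects are totally ordered in such a
way that $C(i,j)=0$ for $i>j$. It is \emph{derived tame} if its repetitive
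category $\widehat C$ is tame.

For $i<j$ put $V_{ij}=C(i,j)$, and let $V_{ji}$ be the dual space. Set
$\gamma_{ij}=\dim V_{ij}$ for $i\neq j$, and $\gamma_{ii}=2$. We write $(v|w)$ for
the form with matrix $(\gamma_{ij})$ on linear combinations of objects. It is the
symmetrised Euler form in the basis of indecomposable projectives.

The total order induces a cyclic order. For a cyclically ordered triple $(i,j,l)$,
the trivial extension of $C$ gives a product $V_{ij}\times V_{jl}\to V_{il}$.
These products are associative on cyclically ordered quadruples. The trilinear
form
\[
t\colon V_{ij}\times V_{jl}\times V_{li}\to k,\qquad
t(\xi,\eta,\theta)=\langle \xi\eta,\theta\rangle,
\]
is invariant under rotation. A pair $(i,j)$ divides the other objects into two
\emph{sides}: the set $I$ of those $l$ for which $(i,l,j)$ is cyclically ordered,
and its complement $J$.

A \emph{grading} of $C$ by a group $G$ consists of bases of the $V_{ij}$ and of
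degrees in $G$ for the basis vectors. Dual vectors must have inverse degrees, and
$t$ must vanish on basis vectors unless the product of their degrees is $1$.
Galois coverings with group $G$ correspond to gradings by $G$ (\cite{cm}). For $C$
connected, the covering is connected if and only if the degrees of the closed
walks of basis vectors at an object form the whole of $G$. Call a grading
\emph{trivial} if all these degrees are $1$. Then $C$ is simply connected if and
only if all its gradings are trivial. We call $C$ \emph{periodic} if it has a
non-trivial grading by $\Z$, that is, a connected Galois covering with group $\Z$.

Derivations are assumed to vanish on identity morphisms, and they act on the
$V_{ji}$ by duality. Gradings and derivations depend only on the spaces $V_{ij}$
and on $t$. So we may rotate the order whenever this is convenient.

\section{Consequences of derived tameness}

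From now on $C$ is a derived tame triangular category.

\subsection{Non-negativity}

Given a grading by $\Z$ and a complex number $\zeta$ of modulus $1$, let
$\gamma_{ij}(\zeta)$ be the sum of the $\zeta^{\deg\xi}$ over the basis vectors
$\xi$ of $V_{ij}$, and put $\gamma_{ii}(\zeta)=2$. Non-negativity of the Euler
form in this context is due to de~la~Pe\~na (\cite{dlp}). We include a proof of the
version we need.

\begin{lem}\label{psd}
The subcategories of $C$ and their Galois coverings with group $\Z$ are derived
tame. For every finite subcategory, graded by $\Z$, the Hermitian matrix
$(\gamma_{ij}(\zeta))$ is non-negative.
\end{lem}

\begin{pf}
Tameness passes to subcategories and to Galois coverings (\cite{ds}), and both
operations commute with $C\mapsto\widehat C$. This gives the first assertion. The
matrix $(\gamma_{ij})$ of the covering is a block Toeplitz matrix with symbol
$(\gamma_{ij}(\zeta))$. So it suffices to prove that $(v|v)\geqslant0$ when $C$ is
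finite and $v$ is integral.

Write $v=v^+-v^-$ with $v^\pm\geqslant0$. Let $P^\pm$ be the projective
$\widehat C$-module containing $mv_i^\pm$ copies of the projective at $i$ on each of
$N$ consecutive levels. Regard $f,f'\in\Hom(P^-,P^+)$ as complexes with two terms,
and put $h_d=\dim\Hom(f,f'[d])$ in the homotopy category. Then
\[
h_0-h_1-h_{-1}=m^2\bigl(N(v|v)+O(1)\bigr),
\]
where $O(\,)$ is uniform in $m$ and $N$.

The dimension of $\Hom(f,f[1])$ is the codimension of the orbit of $f$, and this
orbit is determined by the cokernel of $f$. Over a tame algebra, the modules of
dimension at most $d$ depend on at most $d$ parameters. By semicontinuity,
$h_1\leqslant c_Nm$ for generic $(f,f')$, with $c_N$ independent of $m$.

By Serre duality, $h_{-1}=\dim\Hom(f',\nu f[1])$, where $\nu$ shifts the levels by
one. The modules $\nu P^\pm$ and $P^\pm$ differ by $O(m)$ indecomposable summands,
and each of these changes the generic dimension by $O(m)$. Hence
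$h_{-1}\leqslant c_Nm+O(m^2)$ generically. Letting $m\to\infty$ and then
$N\to\infty$ gives $(v|v)\geqslant0$.
\end{pf}

We shall mostly use this with $\zeta=-1$, in the following form: \emph{an isotropic
vector is orthogonal to every object}. When we describe a grading, unspecified
degrees are $0$.

In particular $\gamma_{ij}\in\{0,1,2\}$. Two distinct objects are called
\emph{orthogonal}, \emph{adjacent} or \emph{parallel} accordingly. Let $L(C)$ be
the free abelian group on the objects modulo the radical of the form, and let
$r_i$ be the class of $i$. Parallel objects are those with $r_i=r_j$. They form
\emph{parallel classes}.

\subsection{Triangles}

A \emph{triangle} is a set of three pairwise adjacent objects. It is \emph{full}
if $t\neq0$ on it, and \emph{empty} otherwise.

\begin{lem}\label{tri}
\begin{enumerate}
\item[(a)] If $\Theta$ is an empty triangle, then $\sum_{i\in\Theta}\gamma_{il}$ is
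even for every object $l$.
\item[(b)] Let $\{i,j,l\}$ and $\{i,j,m\}$ be triangles with $l,m$ orthogonal.
They are not both empty. If both are full, then $l$ and $m$ lie on the same side
of $(i,j)$.
\end{enumerate}
\end{lem}

\begin{pf}
(a) Suppose the sum is odd, so that $l$ is adjacent to one or to three objects of
$\Theta$. In the second case, associativity shows that a second triangle of
$\Theta\cup\{l\}$ is empty. In both cases some edge of $\Theta$ lies in no full
triangle of $\Theta\cup\{l\}$. Give this edge degree $1$. For $\zeta=-1$ there is
an isotropic vector with coefficients $\pm1$ on $\Theta$. Its product with $l$ is
odd, a contradiction.

(b) If both are empty, give degree $1$ to $V_{il}$ and $V_{im}$. For $\zeta=-1$ the
vector $i-j+l$ is isotropic, and its product with $m$ is $-2$. If both are full
and $(i,l,j,m)$ is cyclically ordered, then $(V_{li}^{*}$ being $V_{il})$ the
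product $V_{lj}V_{jm}\subseteq V_{lm}$ is zero, whereas
$(V_{il}V_{lj})V_{jm}$ is not. This contradicts associativity.
\end{pf}

\subsection{Parallel objects}

Fix parallel objects $i,j$. The objects adjacent to them are their
\emph{neighbours}. For a neighbour $l$, put $u_l=V_{il}V_{lj}\subseteq V_{ij}$ if
$l\in I$, and $u_l=V_{jl}V_{li}\subseteq V_{ji}$ if $l\in J$. Write $l\approx m$ in
the following two cases: $l,m$ lie on the same side and $u_l=u_m$; or they lie on
opposite sides and $\langle u_l,u_m\rangle\neq0$.

\begin{lem}\label{nb}
Let $l,m$ be neighbours.
\begin{enumerate}
\item[(a)] $u_l$ is a line.
\item[(b)] If $l,m$ are orthogonal and on opposite sides, then $l\not\approx m$.
\item[(c)] If $l,m$ are adjacent, then $l\approx m$ if and only if $\{i,l,m\}$ and
$\{j,l,m\}$ are both full. If they lie on the same side, these two triangles are
both full or both empty.
\item[(d)] If $l,m$ are parallel, then $l\approx m$.
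\end{enumerate}
\end{lem}

\begin{pf}
(a) If $u_l=0$, give degree $1$ to $V_{il}$. For $\zeta=-1$, the isotropic vector
$i-j$ is not orthogonal to $l$.

For the cyclic order $(i,l,j,m)$, associativity gives
\begin{equation}\label{opp}
\langle V_{il}V_{lj},V_{jm}V_{mi}\rangle=\langle V_{lj}V_{jm},V_{mi}V_{il}\rangle.
\end{equation}
This proves (b), and (c) for opposite sides. For the cyclic order $(i,l,m,j)$ we
have $(V_{il}V_{lm})V_{mj}=V_{il}(V_{lm}V_{mj})$. Together with (a), this proves
(d) for one side. It also proves (c) for one side, except when $u_l=u_m$ and both
triangles are empty. In that case give degree $1$ to $V_{lm}$ and to a complement
of $u_l$. For $\zeta=-1$, the isotropic vector $i-l-m$ has product $-2$ with $j$.

It remains to prove (d) for the cyclic order $(i,l,j,m)$. Suppose that both sides
of \eqref{opp} vanish. Give degree $1$ to $V_{il},V_{lj},V_{jm},V_{mi}$ and degree
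$2$ to their four consecutive products. This extends to a grading in which
$V_{ij}$ and $V_{lm}$ have degrees $2$ and $-2$. The matrix
$(\gamma_{\bullet\bullet}(\zeta))$ is circulant, with the eigenvalue
\begin{equation}\label{circ}
2+\zeta+\zeta^{-1}+\zeta^2+\zeta^{-2}.
\end{equation}
This equals $-1/4$ when $\operatorname{Re}\zeta=-1/4$, a contradiction.
\end{pf}

The \emph{point} of a neighbour $l$ is the line $u_l\subset V_{ij}$ if $l\in I$,
and the line $u_l^\perp\subset V_{ij}$ if $l\in J$. Points are homogeneous for
every grading, and they are stable under every derivation.

\begin{lem}\label{open}
Let $B$ be a finite subcategory containing $i,j$ and no other object of their
class. If the neighbours lying in $B$ are pairwise related by $\approx$, then the
matrix of $B$ stays non-negative when $\gamma_{ij}$ is replaced by $0$.
\end{lem}

\begin{pf}
There is a decomposition $V_{ij}=U\oplus U'$ such that the neighbours in $I\cap B$
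have point $U$ and those in $J\cap B$ have point $U'$. Give degree $1$ to $U'$ and
take $\zeta=-1$.
\end{pf}

We call this operation \emph{opening} the pair $(i,j)$.

\begin{lem}\label{three}
Let $E$ be a parallel class with at least three objects. There are decompositions
$V_{ij}=U^+_{ij}\oplus U^-_{ij}$ for $i,j\in E$, compatible with duality, such that
$t$ is non-zero on three of these lines exactly when they have the same sign.
Every neighbour $l$ has a sign $\varepsilon$ such that $u_l$ is $U^\varepsilon_{ij}$
or $U^\varepsilon_{ji}$, for every pair $(i,j)$ in $E$. In particular $l\approx m$
if and only if $l$ and $m$ have the same sign.
\end{lem}

\begin{pf}
On three objects of $E$, the form $t$ is a $2\times2\times2$ tensor. Either it is
diagonal with two non-zero entries in suitable bases, or there are bases
$\xi_\alpha,\eta_\beta,\theta_\delta$, indexed by $\{0,1\}$, in which it vanishes
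unless $\alpha+\beta+\delta=1$. In the second case, give these vectors the degrees
$\alpha,\beta,\delta-1$. The determinant of $(\gamma_{\bullet\bullet}(\zeta))$ is
then $(s^2-2)(s^2-4)$ with $s=|1+\zeta|$, and it is negative for $s^2=3$. So the
first case occurs.

Let $i<j<l<m$ be consecutive in $E$. If $\eta\in V_{jl}$ is killed by some non-zero
$\xi\in V_{ij}$, then $\xi$ kills $\eta V_{lm}$, so that $\eta V_{lm}\neq V_{jm}$.
Hence the triples $(i,j,l)$ and $(j,l,m)$ distinguish the same two lines of
$V_{jl}$. We can therefore label the lines between consecutive objects so that
products of lines with different signs vanish. All products inside $E$ are
surjective, so the two products of constant sign decompose each $V_{ij}$.

Finally rotate the order so that the neighbour $l$ comes last. By
Lemma~\ref{nb}(a), between any two consecutive objects of $E$ some line acts
non-trivially on the morphisms to $l$. There are at least two such steps, and
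products of different signs vanish. So exactly one sign acts, the same at each
step.
\end{pf}

\section{Root lattices}

Let $C$ be connected. If it is finite, then $L(C)$ is an irreducible root lattice
of type $\mathbb A$, $\mathbb D$ or $\mathbb E$. A \emph{representation} of $C$ is
an isometric embedding of $L(C)$ in a lattice with an orthonormal basis $(e_a)$,
such that every \emph{index} $a$ occurs in some $r_i$. Each $r_i$ then has the
form $\pm e_a\pm e_b$. We call $C$
\begin{enumerate}
\item \emph{large} if it has a representation with at least five indices;
\item \emph{exceptional} if $L(C)$ is $\mathbb E_6$, $\mathbb E_7$ or $\mathbb E_8$,
in which case it has no representation;
\item \emph{small} otherwise, that is, if $L(C)$ is $\mathbb A_1$, $\mathbb A_2$,
$\mathbb A_3$ or $\mathbb D_4$.
\end{enumerate}

Fix a representation. An index $c$ is \emph{special} if it occurs with both signs,
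and \emph{ordinary} otherwise. Since $(r_i|r_j)\geqslant0$, we can change signs so
that ordinary indices occur positively, and so that the roots involving a special
index $c$ are $e_a\pm e_c$ for a single ordinary index $a$. Objects with these two
opposite signs are orthogonal; we call them \emph{twins}.

We say that an object has \emph{type} $ab$ if its indices are $a$ and $b$. Let $N_a$
be the set of objects having the index $a$. A \emph{star} is a triangle contained
in some $N_a$; it involves four indices. Any other triangle has types $ab,bc,ca$.
The \emph{colour} of a neighbour of a parallel pair is the index it shares with
the pair. Consider the following conditions.
\begin{enumerate}
\item[(R1)] Every star is full.
\item[(R2)] No object with a special index is parallel to another object.
\item[(R3)] Two neighbours of a parallel pair which have different colours and lie
on the same side have distinct points.
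\end{enumerate}
By Lemma~\ref{nb}, condition (R1) implies that \emph{two neighbours of the same
colour are related by $\approx$, unless they are twins}.

\subsection{Large categories}

\begin{prop}\label{large}
Every representation with at least five indices satisfies (R1), (R2) and (R3).
\end{prop}

\begin{pf}
Since $C$ is connected, for every set $S$ of four indices some object has exactly
one index in $S$. Call such an object \emph{odd} for $S$. Its product with any
vector congruent to $\sum_{a\in S}e_a$ modulo $2$ is odd. So (R1) follows from
Lemma~\ref{tri}(a).

$\bullet$ \textbf{(R3).} Let $i,j$ have type $ab$. Let $l,m$ be neighbours of
colours $a,b$, on the same side, with $u_l=u_m$.

Suppose first that $l,m$ are orthogonal, of types $ac$ and $bd$. Let $n$ be odd for
$\{a,b,c,d\}$. If $n$ is a neighbour, it is related by $\approx$ to one of $l,m$,
hence to both. So we may open $(i,j)$ in $\{i,j,l,m,n\}$. The vector $i+j-l-m$
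becomes isotropic and has odd product with $n$, a contradiction.

Suppose now that $l,m$ have types $ac$ and $bc$. Assume that some neighbour $l'$,
say of colour $a$, has an index outside $\{a,b,c\}$. Then $l'\approx l$, hence
$l'\approx m$. As $l'$ is orthogonal to $m$, Lemma~\ref{nb}(b) puts it on the side
of $m$, and we are back in the first case. If there is no such neighbour, there is
an object $x$ of type $cd$ with $d\notin\{a,b\}$, and an object $n$ odd for
$\{a,b,c,d\}$. Neither is a neighbour. After opening $(i,j)$, the vector
$l+m-i-j-x$ is isotropic and has odd product with $n$, a contradiction.

$\bullet$ \textbf{(R2).} Let $r_i=r_j=e_a\pm e_c$ with $c$ special, and let $m$ be
a twin of $i$. All the neighbours have colour $a$.

Suppose that two of them, $l$ and $l'$, are adjacent, of types $ab$ and $ad$. Let
$n$ be odd for $\{a,b,c,d\}$. The neighbours among $l,l',n$ are pairwise adjacent,
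so we may open $(i,j)$. Then $l+l'-i-j-m$ is isotropic and has odd product with
$n$.

Otherwise all the neighbours have the same type $ab$. Take one of them, $l$, an
object $x$ of type $bd$ with $d\neq a$, and an object $n$ odd for $\{a,b,c,d\}$.
Neither $x$ nor $n$ is a neighbour. After opening $(i,j)$, the vector $2l-i-j-m-x$
is isotropic and has odd product with $n$.
\end{pf}

\subsection{Periodic categories}

\begin{lem}\label{per}
If $C$ is finite, connected and periodic, then it has a representation satisfying
(R1). In particular $C$ is not exceptional.
\end{lem}

\begin{pf}
Let $\widetilde C$ be a connected covering with group $\langle\sigma\rangle\simeq\Z$.
It is derived tame and contains arbitrarily long chordless paths of non-orthogonal
objects. So $L(\widetilde C)$ is an increasing union of lattices $\mathbb A_n$ or
$\mathbb D_n$ with $n\geqslant5$. Each of these has only one representation up to
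signed permutations. Hence the same holds for $\widetilde C$, and $\sigma$ acts by
a signed permutation.

As $\widetilde C$ is locally bounded, each index occurs in finitely many objects.
So $\langle\sigma\rangle$ acts freely on the indices, and we may assume that
$\sigma$ permutes the $e_a$. For lifts $\tilde\imath,\tilde\jmath$ of $i,j$ we have
$\gamma_{ij}=\sum_s(\tilde\imath\,|\,\sigma^s\tilde\jmath)$. Therefore identifying
the indices in each orbit gives a representation of $C$. Every star of $C$ lifts
to a star of $\widetilde C$, which is full by Proposition~\ref{large}.
\end{pf}

\subsection{Small categories with an empty triangle}

\begin{prop}\label{small}
If $C$ is small and has an empty triangle $\Theta$, then it has a representation
satisfying (R1), (R2) and (R3).
\end{prop}

\begin{pf}
The triangle $\Theta$ spans a lattice $\mathbb A_3=\mathbb D_3$. All the root
subsystems $\mathbb A_3$ of $\mathbb D_4$ are conjugate under its automorphisms. So
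there is a representation with at most four indices in which $\Theta$ involves only
three indices. These three are ordinary.

$\bullet$ \textbf{(R1).} Let $\Theta=\{x,y,z\}$ have types $ab,ac,bc$, and let
$\Theta'$ be an empty star.

If $\Theta'\subseteq N_d$ for the fourth index $d$, then $\Theta\cup\Theta'$ is an
octahedron. Number its objects by $\Z/6$, with $\Theta$ even, $\Theta'$ odd, and
$s$ orthogonal to $s+3$. Give degree $1$ to $V_{s,s+1}$ and degree $2$ to
$V_{s,s+2}$. This is a grading, and \eqref{circ} is an eigenvalue, a contradiction.

So we may assume that $\Theta'=\{x',y',l\}$, with $r_{x'}=r_x$, $r_{y'}=r_y$, and
$l$ of type $ad$, orthogonal to $z$. Choose $\Theta$ and $\Theta'$ in these parallel
classes with as many common objects as possible. By Lemma~\ref{tri}(b) we may
assume that $x\neq x'$. We apply Lemma~\ref{nb} to the pair $(x,x')$. The triangle
$\{x',y,z\}$ is full by our choice, so $y$ and $z$ lie on opposite sides and
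$y\not\approx z$.

If $y\neq y'$, then $\{x,y',z\}$ and $\{x',y',z\}$ are full, so $y'\approx z$. Also
$y'\approx y$. Since $y'$ lies on the side of $y$ or on that of $z$, we get
$y\approx z$, which is false.

If $y=y'$, then $l$ too lies opposite to $y$, with $l\not\approx y$. Hence
$u_l=u_z$. Give degree $1$ to a complement of this line. We can then choose the
degrees of $V_{xy}$, $V_{yz}$, $V_{yl}$ so that $t$ is homogeneous on $\{x,x',y\}$,
$\{x',y,z\}$, $\{x,y,l\}$. So $\{x,x',y,z,l\}$ is periodic, and by Lemma~\ref{per}
it has a representation in which neither $\Theta$ nor $\Theta'$ is a star. This
forces $r_z=r_l$, a contradiction.

$\bullet$ \textbf{(R2).} Keep the notation $\Theta=\{x,y,z\}$. If (R2) fails, we may
assume that $r_i=r_j=e_a\pm e_d$ and that $m$ is a twin of $i$. Since $x\approx y$,
we may open $(i,j)$. Then $x+y-i-j-m$ is isotropic and has product $2$ with $z$.

$\bullet$ \textbf{(R3).} Rename the indices so that $i,j$ have type $ab$. Let $l,m$
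be neighbours of colours $a,b$, on the same side, with $u_l=u_m$.

Suppose that $\Theta$ does not involve $b$, and let $m$ have type $bc$. Then $\Theta$
contains objects $l'$ and $x$ of types $ad$ and $cd$. We have $l'\approx l$, hence
$l'\approx m$. After opening $(i,j)$, the vector $i+j-l'-m$ is isotropic and has
product $-2$ with $x$. The same argument applies if $\Theta$ does not involve $a$.

So $\Theta=\{i_0,l_0,m_0\}$ has types $ab,ac,bc$, and each of $l_0,m_0$ is related
by $\approx$ to both $l$ and $m$. If the class of $i$ had three objects, then $l_0$
and $m_0$ would have the same sign, and $\Theta$ would be full. So $i_0\in\{i,j\}$
and $l_0\not\approx m_0$. It follows that $l_0$ and $m_0$ both lie on the side
opposite to $l$. By Lemma~\ref{nb}(b), $l$ is not orthogonal to $m_0$, so it is
parallel to $l_0$. Likewise $m$ is parallel to $m_0$.

Now consider the pair $(l,l_0)$. It separates $i$ from $j$, so $m$ lies on the same
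side as one of them, say $j$. As $\{j,l,m\}$ is full, $m$ and $j$ have the same
point for this pair. Since $m_0\approx m$, we get $m_0\approx j$. Thus
$\{j,l_0,m_0\}$ is full, and so is $\{i,l_0,m_0\}$ by Lemma~\ref{nb}(c) for $(i,j)$.
This contradicts the emptiness of $\Theta$.
\end{pf}

\section{Galois coverings and ribbon graphs}

In this section $C$ is finite and connected, and it is either large, or small with
an empty triangle. We fix a representation given by Proposition~\ref{large} or
\ref{small}. Note that $C$ does not consist of two pairs of twins, nor of one
parallel class and one pair of twins. Indeed these categories have three indices
and no triangle.

\subsection{The ribbon graph}

\begin{lem}\label{twins}
Twins $l,l'\in N_a$ lie on the same side of every pair $i,j$ of other objects of
$N_a$.
\end{lem}

\begin{pf}
If $i,j$ are adjacent, use (R1) and Lemma~\ref{tri}(b). If $i,j$ are twins
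separating $l$ from $l'$, there is a fifth object in $N_a$. Together with $i$ or
$j$ it separates $l$ from $l'$, which is excluded by the first case.

Let $i,j$ be parallel and separate $l$ from $l'$, so that $l\not\approx l'$. There
is a third neighbour $m$, say on the side of $l$. If $m$ has colour $a$, then
$u_m=u_l$ and $m\approx l'$, a contradiction. Otherwise $m$ is orthogonal to $l'$,
so $u_m=u_{l'}^\perp=u_l$, contrary to (R3).
\end{pf}

Let $\Gamma$ be the graph whose vertices are the indices and whose edges are the
objects, each pair of twins being counted as one edge. Special vertices are leaves.
By Lemma~\ref{twins}, the cyclic order of $C$ makes $\Gamma$ a ribbon graph, so
$\Gamma$ is embedded in a closed oriented surface.

A \emph{corner} $(i,j)$ is a pair of consecutive edges at an ordinary vertex. A face
is a cycle of corners: $(i,j)$ is followed by the corner starting with $j$ at the
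other end of $j$, or at the same vertex if the other end is special. A \emph{bigon}
is a face made of a corner $(i,j)$ at $a$ and a corner $(j,i)$ at $b\neq a$.

\subsection{A basis}

For each ordinary index $a$, and for distinct $i,j\in N_a$ which are not twins, we
choose a vector $\xi^a_{ij}\in V_{ij}$ of \emph{colour} $a$. These vectors will form
bases of the spaces $V_{ij}$, dual to each other. If $i,j$ are adjacent, there is
nothing to choose except a scalar. Let $E$ be a parallel class of type $ab$ with
at least two objects. By (R2), $a$ and $b$ are ordinary.

Suppose that $E$ has at least three objects. Any two neighbours lie on the same
side of some pair in $E$. By (R3), neighbours of different colours therefore have
different signs. Neighbours of the same colour have the same sign; for twins this
follows by comparing them with a third neighbour. So we can identify signs with
colours, and we take the lines of Lemma~\ref{three}.

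Suppose that $E=\{i,j\}$. A \emph{witness for $a$} is a neighbour of colour $a$ in
$I$, or of colour $b$ in $J$. Witnesses for $b$ are defined by exchanging $a$ and
$b$. By (R1), (R3) and Lemma~\ref{twins}, a witness for $a$ and a witness for $b$
have distinct points. Let $\xi^a_{ij}$ span the point of some witness for $a$. If
there is no such witness, which means that $(i,j)$ at $a$ and $(j,i)$ at $b$ form a
bigon, let it span any line which is not a point. Choose $\xi^b_{ij}$ in the same
way.

A value of $t$ on basis vectors is \emph{pure} if the three vectors have the same
colour, and \emph{mixed} otherwise. By construction and (R1), all pure values are
non-zero. Call a face with three corners \emph{filled} if it carries a non-zero
mixed value, one vector being taken at each corner.

\begin{lem}\label{mixed}
Every non-zero mixed value is carried by a filled face, with one possible
exception. The exception is a value on $\{i,j,l\}$, where $\{i,j\}$ is a parallel
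class and there is a neighbour $m$ opposite to $l$ such that $\{i,l,m\}$ and
$\{j,l,m\}$ are filled faces. If $C$ is large, no non-zero mixed value involves
both edges of a bigon.
\end{lem}

\begin{pf}
Let $(i,j,l)$ be a cyclically ordered full triangle of types $ac,ab,bc$. We claim
that $(l,i)$ is a corner at $c$. Otherwise there is $n\in N_c$ such that $(i,j,l,n)$
is cyclically ordered. If $n$ is parallel to $i$ or to $l$, then Lemma~\ref{nb}(c)
contradicts (R3). If not, then $n$ is orthogonal to $j$, and (R1) contradicts
Lemma~\ref{tri}(b). By symmetry the triangle is a face.

The remaining non-zero mixed values involve a class $\{i,j\}$, and they occur only
if two witnesses $l,m$ for the same index, say $a$, have distinct points.

If $l,m$ lie on the same side, say $I$, then they are twins. Any other witness for
$a$ would have the same point as both of them, by (R1) or Lemma~\ref{nb}(b). So
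there is none. Hence $(i,l)$ and $(l,j)$ at $a$, and $(j,i)$ at $b$, form a face,
and this face carries the mixed value.

If $l,m$ lie on opposite sides, then $l\approx m$. They have different colours, so
by Lemma~\ref{nb} they are adjacent and both triangles are full. These triangles
are faces by the first paragraph.

In both cases $l,m$ are the only witnesses for $a$, and no other object has their
third index. If there is no witness for $b$, then $C$ has only three indices. This
proves the last assertion.
\end{pf}

\subsection{Gradings and derivations}

Let $\Delta$ be the $2$-complex with one vertex for each object, one edge for each
pair of dual basis vectors, and one triangle for each non-zero value of $t$ on
basis vectors. The gradings for which our basis is homogeneous are the
$1$-cocycles on $\Delta$. So are the diagonal derivations, with values in $k$.

\begin{lem}\label{free}
The group $\pi_1(\Delta)$ is free. If it is trivial, then $\Gamma$ has no bigon.
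\end{lem}

\begin{pf}
The cells of colour $a$ form the $2$-skeleton of a join of points and pairs of
twins. This join is simply connected: either one factor is a point, or $N_a$ is
the whole of $C$ and there are at least four factors. So the cells with pure values
form a complex with fundamental group $\pi_1(\Gamma)$. By Lemma~\ref{mixed}, each
other cell is attached along a filled face, or along the union of two filled faces.
Hence $\pi_1(\Delta)=\pi_1(X)$, where $X$ is the union of $\Gamma$ and of its filled
faces. If some face is not filled, then $X$ retracts onto a graph.

Let $v$ and $p$ be the numbers of ordinary and of special vertices. Let $e$ be the
number of edges joining two ordinary vertices, and $f$ the number of faces. There
are $2e+p$ corners, and the surface has Euler characteristic $v-e+f$. Keep one
object in each pair of twins. At each ordinary vertex, exactly one corner $(i,j)$
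satisfies $j\leqslant i$. A filled face or a bigon has exactly one such corner.

If all the faces are filled, then $f=v$ and $2e+p=3v$. The Euler characteristic is
$(v+p)/2>0$, so $X$ is a sphere. This proves the first assertion.

Suppose that $\pi_1(X)=1$ and that there is a bigon. Then the surface is a sphere
and all the other faces are filled. So $f=v$, $2e+p=3v-1$ and $v-e+f=2$, whence
$v+p=3$. Thus $C$ is small, and its empty triangle passes through all the vertices
of $\Gamma$. It cuts the sphere into two discs. The disc which does not contain the
bigon has no interior vertex and has only triangular faces. It is therefore a
single filled face, which is absurd.
\end{pf}

\begin{lem}\label{homog}
If $\Gamma$ has no bigon, then the basis is homogeneous for every grading, and
every derivation is diagonal. If $C$ is large, then for every grading some
automorphism of $C$ fixing the objects makes the basis homogeneous.
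\end{lem}

\begin{pf}
Only the two-dimensional spaces $V_{ij}$ matter. Consider a class with at least
three objects, and rotate the order so that a neighbour comes last. Suppose its
sign is $+$. Then each $U^-_{ij}$ with $i<j$ is the point of this neighbour. Each
$U^+_{ij}$ is the annihilator of a line $U^-$, or a product of two such
annihilators. So all these lines are homogeneous, and stable under derivations.

For a class with two objects, a basis vector with a witness spans a point. This
proves the first assertion.

Suppose that $C$ is large and that $\xi^a_{ij}$ has no witness. Then $\xi^b_{ij}$ has
one, all the neighbours are witnesses for $b$, and by Lemma~\ref{mixed} they all
have the point $k\xi^b_{ij}$. Therefore
$\xi^a_{ij}\mapsto\xi^a_{ij}+\lambda\xi^b_{ij}$, extended by duality and by the
identity on the other spaces, preserves $t$ for every $\lambda\in k$. A suitable
$\lambda$ sends $\xi^a_{ij}$ into a homogeneous complement of $k\xi^b_{ij}$. We do
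this for each bigon.
\end{pf}

\begin{prop}\label{ribbon}
\begin{enumerate}
\item[(a)] If $C$ is not periodic, then it is simply connected and $HH^1(C)=0$.
\item[(b)] If $C$ is large, then it has a universal Galois covering, with the free
group $\pi_1(\Delta)$.
\end{enumerate}
\end{prop}

\begin{pf}
(a) The free group $\pi_1(\Delta)$ has no quotient $\Z$, so it is trivial, and there
is no bigon. By Lemma~\ref{homog}, all gradings and all derivations are cocycles on
the simply connected complex $\Delta$. So the gradings are trivial and the
derivations are inner.

(b) The universal cocycle on $\Delta$ defines a connected covering with group
$\pi_1(\Delta)$. By Lemma~\ref{homog}, every grading is, up to an automorphism, a
cocycle on $\Delta$. The corresponding covering is thus a quotient of this one.
\end{pf}

\section{Categories without empty triangles}

In this section $C$ is finite and connected. Let $K$ be the simplicial complex
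whose simplices are the sets of pairwise non-orthogonal objects. Deleting an object
parallel to another one does not change the homotopy type of $K$. Every integral
cocycle on $K$ defines a grading of $C$. So $H^1(K,\Z)=0$ if $C$ is not periodic.

\begin{lem}\label{clique}
Assume that all the triangles of $C$ are full, that $C$ is not periodic, and that
$K$ is simply connected. Then $C$ is simply connected and $HH^1(C)=0$.
\end{lem}

\begin{pf}
Let $E$ be a parallel class with at least two objects. Suppose that it has at least
three objects, or that its neighbours have at most two points. Then we have lines
$U^\pm_{ij}$, and signs for the neighbours, with the properties stated in
Lemma~\ref{three}. In the second case, take two lines of $V_{ij}$ among which all
the points occur. Non-orthogonal neighbours are related by $\approx$, by
Lemma~\ref{nb}, so they have the same sign. Fix $j\in E$. Give degree $1$ to the
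lines $U^-_{ij}$ and to the spaces $V_{lj}$ with $l$ of sign $-$. This is a
non-trivial grading, a contradiction.

So each two-dimensional $V_{ij}$ contains three distinct points. Every grading is
then concentrated in one degree on it, and every derivation acts on it by a scalar.
Moreover $t\neq0$ on every $2$-simplex of $K$, by hypothesis and by
Lemma~\ref{nb}(a). Hence gradings and derivations are cocycles on $K$, and the
lemma follows.
\end{pf}

\begin{prop}\label{rest}
Let $C$ be exceptional, or small without empty triangle and not periodic. Then $C$
is simply connected and $HH^1(C)=0$.
\end{prop}

\begin{pf}
We check the hypotheses of Lemma~\ref{clique}. To compute $\pi_1(K)$, we keep one
object in each parallel class and consider the graph of adjacency.

$\bullet$ \textbf{$C$ is small.} A path on four vertices, and a triangle with a
pendant edge, both span a lattice $\mathbb A_4$. So neither is an induced subgraph.
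A connected graph with this property is complete multipartite. Hence $K$ is a join
of discrete sets, and $\pi_1(K)$ is free. Since $H^1(K,\Z)=0$, it is trivial.

$\bullet$ \textbf{$C$ is exceptional.} By Lemma~\ref{per}, no connected exceptional
subcategory of $C$ is periodic. If $\Theta$ were an empty triangle, then by
Lemma~\ref{tri}(a) the vector $\frac12\sum_{i\in\Theta}r_i$ would lie in the dual
lattice of $L(C)$. It has square norm $3$. But in the dual lattices of
$\mathbb E_6,\mathbb E_7,\mathbb E_8$, square norms are congruent modulo $2$ to $0$,
$4/3$ or $3/2$. So all triangles are full.

The graph has least eigenvalue at least $-2$, and it is not a generalised line
graph, because $C$ has no representation (\cite{cgss}). By \cite{cds}, such a graph
has a connected induced subgraph on six vertices whose lattice is $\mathbb E_6$. We
claim that the complex $K'$ of this subgraph is simply connected. We know that
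$H^1(K',\Z)=0$.

There is no chordless cycle of even length, since its alternating sum would be
isotropic. Suppose there is a chordless cycle of length five. Then the sixth vertex
is adjacent to all its vertices, for otherwise some edge of the cycle lies in no
triangle and $H^1(K',\Z)\neq0$. So $K'$ is a cone. If there is no such cycle, the
graph is chordal and $K'$ is contractible. This proves the claim.

Now add the other vertices one at a time, keeping the graph connected. At each step
the subcategory is exceptional, so the first cohomology of its complex vanishes.
Hence the link of the new vertex is connected, and the complex stays simply
connected.
\end{pf}

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}

We first prove Theorem~\ref{thm1}. Clearly (a) implies (c). Suppose that $A$ has a
connected covering with group $\Z$. Then it has a grading in which some closed walk
has degree $1$. Multiplication by the degree is a derivation whose eigenvalues add
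up to $1$ along this walk. For an inner derivation this sum is $0$. So
$HH^1(A)\neq0$, and (b) implies (c).

Conversely, assume (c), so that $A$ is not periodic. If $A$ is large, or small with
an empty triangle, then (a) and (b) follow from Proposition~\ref{ribbon}(a). In the
remaining cases they follow from Proposition~\ref{rest}.\hfill$\square$

\medskip
We now prove Theorem~\ref{thm2}. Since $L(A)$ has rank at least $5$, the algebra is
exceptional or large. In the first case it is simply connected, by
Proposition~\ref{rest}. In the second case Proposition~\ref{ribbon}(b) applies. So
$A$ has a universal Galois covering with a free group $F$.

The universal grading embeds the torus $\Hom(F,k^\times)$ in the group
$\operatorname{Out}(A)$ of outer automorphisms. Conversely, a torus of
$\operatorname{Out}(A)$ lifts to a torus of automorphisms fixing the objects, that
is, to a grading by a free abelian group. By universality it is conjugate to a
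subtorus of $\Hom(F,k^\times)$. Hence the rank of $F$ is the dimension of the
maximal tori of $\operatorname{Out}(A)$; compare \cite{brd}. The identity component
of $\operatorname{Out}(A)$ is a derived invariant (\cite{hs,ro}), which completes
the proof.\hfill$\square$

\begin{rem}\label{sharp}
Let $A$ be the gentle algebra with arrows $\alpha_1,\beta_1\colon1\to2$ and
$\alpha_2,\beta_2\colon2\to3$, and with relations
$\alpha_1\beta_2=\beta_1\alpha_2=0$. It is derived tame, and its Euler form has rank
$1$. It is periodic, as one sees by giving degree $1$ to $\beta_1$ and $\beta_2$. If
$\operatorname{char}k\neq2$, then giving degree $0$ to $\alpha_s+\beta_s$ and degree
$1$ to $\alpha_s-\beta_s$ defines a grading by $\Z/2$. The corresponding covering is
the incidence algebra of a poset whose order complex is the octahedron, so it is
simply connected. Hence $A$ has no universal Galois covering.
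\end{rem}

\end{document}
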